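\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\FCH}{FCH}
\DeclareMathOperator{\dom}{dom}

\title[Traces and KMS weights on Fell bundles]{Traces and KMS weights on Fell bundle C*-algebras and local amenable radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

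\begin{document}

\begin{abstract}
We classify the KMS weights, and in particular the possibly unbounded traces, that extend a given weight from the unit fiber of a Fell bundle over a discrete group to its universal or reduced C*-algebra. This extends Ursu's theorems on tracial states of unital crossed products. In this generality, weights on the reduced algebra need not concentrate on the amenable radical of the group. We show that a weight is reduced exactly when it concentrates on the amenable radicals of a field of subgroups, with no exactness or separability assumption. For FC-hypercentral, hyperbolic and CAT(0) groups, we deduce that the extension to the reduced algebra is unique if and only if the von Neumann algebra of the bundle has no central elements outside its unit fiber. We also construct a simple twisted group C*-algebra with more than one tracial state, answering a question of B\'edos and Omland.
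\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

To find the traces or equilibrium states of a C*-algebra graded by a group, one usually finds them on the unit fiber and then asks how they extend. Ursu \cite{Ursu} solved this extension problem for tracial states on crossed products of a unital C*-algebra $A$ by a discrete group $G$. The extensions of an invariant trace to the universal crossed product correspond to certain families $\{x_t\}_{t\in G}$ in the von Neumann algebra of the trace \cite[Theorem~1.2]{Ursu}. The extensions to the reduced crossed product correspond to the families supported on the amenable radical $R_a(G)$ \cite[Theorem~1.3]{Ursu}. Here we solve the problem for all Fell bundles over discrete groups and for KMS weights. This includes non-unital algebras, twisted and partial actions, and unbounded traces.

The reduced case needs a different answer and a different method. Ursu relies on the theorem of Bryder and Kennedy \cite{BK}, extending \cite{BKKO}, that tracial states on a reduced crossed product concentrate on $R_a(G)$. The corresponding statement fails for unbounded traces and for KMS states, already when $G$ is free (Section~\ref{sec:transitive}).

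Several parts of the problem have been treated before. Christensen and Thomsen \cite{CT} extended Ursu's correspondence with completely positive maps to KMS states, for flows that fix a regular subalgebra pointwise. Their maps are defined on the completion under study, so their result does not say which states are reduced. Correa da Silva, Grosse and Lechner \cite{CGL} allow a nontrivial flow on $A$ when $G=\Z_2$. KMS states on universal C*-algebras of \'etale groupoids, and of Fell bundles over them, are described by fields of traces over the isotropy groups in \cite{Nesh,AS,HH}; for a group, the only isotropy group is $G$ itself. Suzuki \cite{Suz} extended the trace theorem of \cite{BKKO} to tracial weights on non-unital crossed products under additional hypotheses. Closest to our reduced theorem is the work of Christensen and Neshveyev \cite{CN}. Together with \cite{BKKO}, it determines the KMS states on reduced partial crossed products of separable \emph{commutative} algebras for flows given by cocycles. It also shows that exotic completions of the isotropy groups intervene for general \'etale groupoids. We will see that nothing exotic happens for Fell bundles over groups.

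We now fix notation. Let $G$ be a discrete group and $\cB=\{B_t\}_{t\in G}$ a Fell bundle with unit fiber $A=B_e$. We write $C^*(\cB)$ and $C^*_\lambda(\cB)$ for its universal and reduced C*-algebras, and $E$ for the canonical expectation of either onto $A$. Let $\gamma$ be a point-norm continuous one-parameter automorphism group of $C^*(\cB)$ that leaves each $B_t$ invariant. It descends to $C^*_\lambda(\cB)$. A \emph{KMS weight} is a densely defined, lower semicontinuous, $\gamma$-invariant weight $\varphi$ such that
\begin{equation}\label{eq:kms}
\varphi(d^*d)=\varphi\big(\gamma_{i/2}(d)\gamma_{i/2}(d)^*\big)\qquad(d\in\dom\gamma_{i/2}).
\end{equation}
Rescaling $\gamma$ gives any nonzero inverse temperature. If $\gamma$ is trivial, the KMS weights are the densely defined lower semicontinuous traces.

A KMS weight $\psi$ on $A$ is \emph{invariant} if it satisfies \eqref{eq:kms} for all $d\in B_t\cap\dom\gamma_{i/2}$ and all $t\in G$. The restriction to $A$ of a KMS weight on $C^*(\cB)$ is invariant as soon as it is densely defined, which is automatic for traces and for bounded weights. Conversely, if $\psi$ is invariant, then $\psi\circ E$ is a KMS weight, the \emph{canonical extension} of $\psi$.

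Fix a nonzero invariant $\psi$. Let $\pi$ be the GNS representation of $\psi\circ E$, let $\cM=\pi(C^*(\cB))''$, and let $\Psi$ be the corresponding normal weight on $\cM$. Let $M_t$ be the weak* closure of $\pi(B_t)$, and put $M=M_e$. Then $M$ is the von Neumann algebra of $\psi$. If $\cB$ comes from an action of $G$ on $A$, then $\cM$ is the von Neumann crossed product of $M$ by $G$, and $M_t=MU_t$ for the canonical unitaries $U_t$. The next definition adapts the objects introduced in \cite{Ursu}.

\begin{definition}\label{def:family}
A \emph{weak expectation} is a completely positive contraction $F\colon C^*(\cB)\to M$ such that $F|_A=\pi|_A$ and $F(bcb'^*)=\pi(b)F(c)\pi(b')^*$ for all $s\in G$, $b,b'\in B_s$ and $c\in C^*(\cB)$.

A \emph{central family} is a family $\{x_t\}_{t\in G}$ with $x_t\in M_t$ such that:
\begin{enumerate}[(a)]
\item $x_e=1$.
\item $mx_t=x_{sts^{-1}}m$ for all $s,t\in G$ and $m\in M_s$.
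\item $[x_{st^{-1}}]_{s,t\in S}$ is a positive matrix over $\cM$ for every finite $S\subseteq G$.
\end{enumerate}
It is \emph{trivial} if $x_t=0$ for all $t\ne e$. It is \emph{locally amenable} if the subgroup $\langle t_1,\dots,t_n\rangle$ is amenable whenever $x_{t_1}\cdots x_{t_n}\neq0$.
\end{definition}

\begin{theorem}\label{thm:universal}
There are affine bijections between:
\begin{enumerate}
\item the weak expectations $F$;
\item the central families $\{x_t\}_{t\in G}$;
\item the KMS weights $\varphi$ on $C^*(\cB)$ with $\varphi|_A=\psi$.
\end{enumerate}
They are determined by $F(b)=x_t^*\pi(b)$ for $b\in B_t$, and $\varphi=\Psi\circ F$.
\end{theorem}

Write $Z=Z(M)=C(X)$, and let $C_t=M_t\cap M'$. For $y\in C_t$ we have $|y|\in Z$, and for each $\xi\in X$ the set
\[
K_\xi=\{t\in G : |y|(\xi)\ne0\text{ for some }y\in C_t\}
\]
is a subgroup of $G$ (Lemma~\ref{lem:inner}). For an action, it consists of the elements that are inner on a central summand of $M$ around $\xi$. Our main result says that the \emph{local amenable radicals} $R_a(K_\xi)$ take over the role of $R_a(G)$.

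\begin{theorem}\label{thm:reduced}
Let $\varphi$ be a KMS weight on $C^*(\cB)$ extending $\psi$, with central family $\{x_t\}$. The following are equivalent:
\begin{enumerate}
\item $\varphi$ is the pullback of a KMS weight on $C^*_\lambda(\cB)$.
\item $\big\|\sum_t\mu(t)|x_t|^2\big\|\le\big\|\sum_t\mu(t)\lambda_t\big\|_{C^*_\lambda(G)}$ for every finitely supported $\mu\colon G\to[0,\infty)$.
\item $|x_t|(\xi)=0$ whenever $\xi\in X$ and $t\notin R_a(K_\xi)$.
\item $\{x_t\}$ is locally amenable.
\end{enumerate}
Thus the KMS extensions of $\psi$ to $C^*_\lambda(\cB)$ are in bijection with the locally amenable central families.
\end{theorem}

The boundary argument of \cite{BK} uses the invariance of a tracial state under conjugation by $G$, which is not available here. We use instead a majorization inequality of Herz type. It depends only on the norms of the Fourier coefficients, and therefore passes to the weak* closures $M_t$ without any exactness assumption. We then apply an averaging theorem of Haagerup \cite{Haa} to each $K_\xi$ separately.

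\begin{corollary}\label{cor:radical}
The weight $\psi$ has a unique KMS extension to $C^*_\lambda(\cB)$ if and only if every locally amenable central family is trivial. This holds if $R_a(K_\xi)$ is trivial for a dense set of $\xi\in X$.

If $\cB$ comes from an action and $Z$ has a faithful $G$-invariant state, then a central family is locally amenable if and only if $x_t=0$ for all $t\notin R_a(G)$.
\end{corollary}

The last hypothesis holds for any action when $\psi$ is a bounded trace or $M$ is a factor. For unital $A$ and a tracial state $\psi$, the substitution $x_t\mapsto x_t^*U_t$ turns Theorems~\ref{thm:universal} and~\ref{thm:reduced} into Ursu's parametrizations.

Condition (c) of Definition~\ref{def:family} is hard to check. It appears as ``positive compatibility'' in the uniqueness theorem \cite[Theorem~1.8]{Ursu}, and is eliminated there when $R_a(G)$ equals the FC-center \cite[Corollary~1.9]{Ursu}. We eliminate it for many more groups. Let $\FCH(G)$ denote the FC-hypercenter of $G$.

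\begin{theorem}\label{thm:unique}
If $\psi$ has a unique KMS extension to $C^*_\lambda(\cB)$, then $Z(\cM)\subseteq M$. The converse holds in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $G$ is FC-hypercentral, for example virtually nilpotent.
\item Every amenable subgroup $L\le G$ is finitely generated and lies in $\FCH(N_G(L))$. This includes all hyperbolic groups and all CAT(0) groups.
\item $\cB$ comes from an action, $Z$ has a faithful $G$-invariant state, and $R_a(G)=\FCH(G)$.
\end{enumerate}
\end{theorem}

When $A=\C$, cases (i) and (iii) are due to B\'edos and Omland \cite{BO1,BO2}, who also treat cocycles, and we borrow their idea of climbing the upper FC-series. In Ursu's original setting we obtain the following criterion. It is the tracial counterpart of the simplicity criterion of Geffen and Ursu \cite[Theorem~B]{GU}, and needs no minimality.

\begin{corollary}\label{cor:fch}
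Let $G$ act on a unital C*-algebra $A$, let $\psi$ be an invariant tracial state, and assume $R_a(G)=\FCH(G)$. Then $\psi$ has more than one tracial extension to $A\rtimes_\lambda G$ if and only if there exist $t\neq e$ with finite conjugacy class, a nonzero $t$-invariant central projection $p\in M$, and a unitary $u\in Mp$, such that $t$ acts on $Mp$ by $\Ad u$ and $u$ is fixed by the centralizer of $t$.
\end{corollary}

The converse in Theorem~\ref{thm:unique} cannot hold for all groups: it fails for $A=\C$ and any nontrivial amenable ICC group. Since every C*-simple group has the unique trace property \cite{BKKO}, one might hope to restore it by assuming that $C^*_\lambda(\cB)$ is simple. B\'edos and Omland asked whether simplicity implies uniqueness of the trace for twisted group algebras \cite[Section~2.3 and Question~2.2]{BO2}. It does not.

\begin{theorem}\label{thm:example}
There are a countable locally finite group $G$ and a $2$-cocycle $\omega\colon G\times G\to\{\pm1\}$ such that $C^*_\lambda(G,\omega)$ is simple and has more than one tracial state.
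\end{theorem}

\section{Preliminaries}

\subsection{Fell bundles}

We use the following facts from \cite[Chapters~16--18]{Exel}. The algebraic direct sum $C_c(\cB)$ of the fibers is dense in both completions, and an approximate unit of $A$ is one for $C^*(\cB)$. Each $c\in C^*(\cB)$ has Fourier coefficients $c_t\in B_t$, depending contractively on $c$, and
\begin{equation}\label{eq:parseval}
E(c^*c)=\sum_tc_t^*c_t,\qquad E(cc^*)=\sum_tc_tc_t^*
\end{equation}
in norm. The kernel of $C^*(\cB)\to C^*_\lambda(\cB)$ is $\{c:E(c^*c)=0\}$. The reduced norm $\|c\|_\lambda$ of $c\in C_c(\cB)$ is the norm of $\sum_tc_t\otimes\lambda_t$ in $C^*(\cB)\otimes_{\min}C^*_\lambda(G)$. Finally, the closed span of $B_tB_t^*$ is an ideal of $A$. It has an approximate unit of contractions of the form $w=\sum_{j=1}^nb_jb_j^*$ with $b_j\in B_t$, and $wb\to b$ for all $b\in B_t$.

\begin{lemma}\label{lem:norms}
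Let $c\in C_c(\cB)$. Then:
\begin{enumerate}
\item $\|c\|_\lambda\le\big\|\sum_t\|c_t\|\lambda_t\big\|$.
\item $\big\|\sum_{t\in L}c_t\big\|_{C^*(\cB)}\le\|c\|_\lambda$ for every amenable subgroup $L\le G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $C^*(\cB)$ faithfully on a Hilbert space $H$. For $\zeta\in\ell^2(G,H)$, the value of $(\sum_tc_t\otimes\lambda_t)\zeta$ at $s$ has norm at most $\sum_t\|c_t\|\,\|\zeta(t^{-1}s)\|$. This gives (1). For (2), compress to $\ell^2(L,H)$ and apply the trivial character of $C^*_\lambda(L)$ in the second tensor factor.
\end{proof}

\subsection{KMS weights and their GNS representations}

We refer to \cite{KV,Tho,Tak} for weight theory. Let $\varphi$ be a KMS weight on a C*-algebra $D$, let $\fn_\varphi=\{d:\varphi(d^*d)<\infty\}$, and let $\rho$ be its GNS representation. The algebra $N=\rho(D)''$ carries a faithful normal semifinite weight $\Phi$ with $\Phi\circ\rho=\varphi$, whose modular group satisfies $\sigma_r\circ\rho=\rho\circ\gamma_r$. The GNS space of $\varphi$ is $L^2(N,\Phi)$. Write $\Lambda$ for the GNS map of $\Phi$ and $J$ for its modular conjugation. If $m\in N$ is entire for $\sigma$, then
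\begin{equation}\label{eq:right}
\Lambda(ym)=J\sigma_{i/2}(m)^*J\Lambda(y)\quad(y\in\fn_\Phi),\qquad
\Phi(m^*ym)\le\|\sigma_{i/2}(m)\|^2\Phi(y)\quad(y\geq0).
\end{equation}
If moreover $m\in\fn_\Phi$, then $\sigma_{i/2}(m)^*\in\fn_\Phi$ and
\begin{equation}\label{eq:J}
J\Lambda(m)=\Lambda(\sigma_{i/2}(m)^*).
\end{equation}

\begin{lemma}\label{lem:restrict}
Let $A\subseteq D$ be a $\gamma$-invariant C*-subalgebra containing an approximate unit of $D$, and assume that $\psi=\varphi|_A$ is densely defined. Then there is a faithful normal $\Phi$-preserving conditional expectation of $N$ onto $N_e=\rho(A)''$. Moreover, the triple $(N_e,\rho|_A,\Phi|_{N_e})$ is isomorphic to the triple associated with $\psi$ as above.
\end{lemma}

\begin{proof}
The algebra $N_e$ is $\sigma$-invariant and $\Phi$ is semifinite on it. Takesaki's theorem \cite[Theorem~IX.4.2]{Tak} gives the expectation, and $\sigma$ restricts to the modular group of $\Phi|_{N_e}$. The closure of $\Lambda(\rho(\fn_\psi))$ in $L^2(N_e)$ is invariant under $N_e$, and under $JN_eJ$ by \eqref{eq:right}. It is therefore the range of a central projection $z\in N_e$. Since $(1-z)\rho(\fn_\psi)=0$, we have $z=1$. So $\rho|_A$, acting on $L^2(N_e)$, is the GNS representation of $\psi$. The two normal weights on $N_e$ have the same modular group and agree on the weak* dense invariant $*$-algebra spanned by $\rho(\fn_\psi^*\fn_\psi)$. They coincide by \cite[Proposition~5.9]{PT}.
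\end{proof}

\subsection{Amenable radicals and FC-hypercenters}

The amenable radical $R_a(H)$ of a discrete group $H$ is its largest amenable normal subgroup. We need the following theorem of Haagerup \cite[Theorem~4.3]{Haa}.

\begin{theorem}\label{thm:haagerup}
If $t\in H\setminus R_a(H)$ and $\varepsilon>0$, then there is a finitely supported probability measure $\mu$ on the conjugacy class of $t$ in $H$ with $\|\sum_g\mu(g)\lambda_g\|<\varepsilon$.
\end{theorem}

This norm does not change if it is computed in a group containing $H$.

The upper FC-series of $H$ starts at $H_0=\{e\}$. The group $H_{\alpha+1}/H_\alpha$ consists of the elements of $H/H_\alpha$ with finite conjugacy class, and one takes unions at limit ordinals. The last term of the series is $\FCH(H)$, and $H$ is \emph{FC-hypercentral} if $H=\FCH(H)$.

\section{Central families}

This section compares weak expectations with central families. We first check that the objects in the introduction are well defined.

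The weight $\psi\circ E$ is lower semicontinuous and $\gamma$-invariant. It is densely defined because $ca\in\fn_{\psi\circ E}$ for $c\in C^*(\cB)$ and $a\in\fn_\psi$. Taking Fourier coefficients commutes with $\gamma$, hence with $\gamma_{i/2}$, so \eqref{eq:kms} follows from \eqref{eq:parseval} and the invariance of $\psi$. The description of the kernel of $C^*(\cB)\to C^*_\lambda(\cB)$ shows that $\pi$ factors through $C^*_\lambda(\cB)$.

Lemma~\ref{lem:restrict} identifies $M$ with the von Neumann algebra of $\psi$, and gives a faithful normal $\Psi$-preserving expectation $\cM\to M$, which we also call $E$. It vanishes on $M_t$ for $t\neq e$, because $\psi(E(a'^*ba))=0$ for $b\in B_t$ and $a,a'\in\fn_\psi$. Checking on homogeneous $y$, we get
\begin{equation}\label{eq:Ecov}
E(myn^*)=mE(y)n^*\qquad(m,n\in M_s,\ y\in\cM).
\end{equation}

We have $M_sM_t\subseteq M_{st}$ and $M_t^*=M_{t^{-1}}$. The polar part of $m\in M_t$ is the strong limit of $m(|m|+\varepsilon)^{-1}$, so it lies in $M_t$. Kaplansky's density theorem, applied to the linking algebra $\left[\begin{smallmatrix}A&B_t\\B_t^*&A\end{smallmatrix}\right]$, shows that every contraction in $M_t$ is a strong* limit of elements $\pi(b)$ with $b\in B_t$ and $\|b\|\le1$.

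\begin{lemma}\label{lem:inner}
Let $y\in C_t$. Then $y^*y=yy^*\in Z$, the polar part of $y$ lies in $C_t$, and $y$ is fixed by the modular group $\sigma$ of $\Psi$. Each $K_\xi$ is a subgroup of $G$.
\end{lemma}

\begin{proof}
Both $y^*y$ and $yy^*$ lie in $M\cap M'=Z$, so they commute with $y$. Hence $(y^*y)^2=(y^*y)(yy^*)=(yy^*)^2$, and $y$ is normal. Its polar part $v$ lies in $C_t$, and $p=v^*v=vv^*$ lies in $Z$.

Consider the unitary $w=v+1-p$. For $m\in\cM$ we have $E(vm(1-p))=pE(vm)(1-p)=0$, and likewise $E((1-p)mv^*)=0$. By \eqref{eq:Ecov},
\[
E(wmw^*)=vE(m)v^*+(1-p)E(m)=E(m).
\]
So $\Psi\circ\Ad w=\Psi$, which means that $\sigma$ fixes $w$. Since $\sigma|_M$ is a modular group, it fixes $Z$ pointwise. Hence $\sigma$ fixes $y=w|y|$.

The last claim follows from $C_sC_t\subseteq C_{st}$, $|yy'|=|y||y'|$ and $|y^*|=|y|$.
\end{proof}

For a central family, (b) with $s=e$ gives $x_t\in C_t$, and (c) gives $x_t^*=x_{t^{-1}}$ and $\|x_t\|\le1$. It follows from (b) that for every bounded Borel function $f$,
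\begin{equation}\label{eq:modulus}
m\,f(|x_t|)=f(|x_{sts^{-1}}|)\,m\qquad(m\in M_s).
\end{equation}

\begin{proposition}\label{prop:families}
The formula $F(b)=x_t^*\pi(b)$, for $b\in B_t$, gives a bijection between weak expectations and central families. For $c\in C_c(\cB)$,
\begin{equation}\label{eq:square}
F(c^*c)=\sum_{s,t}\pi(c_s)^*x_{st^{-1}}\pi(c_t).
\end{equation}
\end{proposition}

\begin{proof}
Let $F$ be a weak expectation. Since $A$ lies in its multiplicative domain, $F$ is an $A$-bimodule map. For $w=\sum_jb_jb_j^*$ in the approximate unit of $\overline{\operatorname{span}}\,B_tB_t^*$, put
\[
x_{t,w}=\sum_j\pi(b_j)F(b_j)^*\in M_t.
\]
This is a row contraction times a column contraction, so $\|x_{t,w}\|\le1$. For $b\in B_t$ we have $x_{t,w}^*\pi(b)=F(wb)\to F(b)$. Any weak* cluster point $x_t$ therefore satisfies $F(b)=x_t^*\pi(b)$. It is unique in $M_t$, since $y^*M_t=0$ forces $y=0$ for $y\in M_t$. Clearly $x_e=1$, and $F(ab)=\pi(a)F(b)$ shows that $x_t\in C_t$.

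To prove (b), let $b\in B_s$ and $r=sts^{-1}$, and put $y=\pi(b)^*x_r-x_t\pi(b)^*$. The identity $F(bcb'^*)=\pi(b)F(c)\pi(b')^*$, for $c\in B_t$ and $b'\in B_s$, says that $y^*M_tM_s^*=0$. On the other hand, $y$ lies in the closed span of $M_tM_s^*$. This is clear for the second term. For the first, let $w=\sum_jb_jb_j^*$ run through the approximate unit of $\overline{\operatorname{span}}\,B_sB_s^*$. Since $x_r$ commutes with $\pi(w)$,
\[
\pi(b)^*x_r=\lim_w\sum_j\big(\pi(b)^*x_r\pi(b_j)\big)\pi(b_j)^*.
\]
Hence $y^*y=0$. This is (b) for the pair $(s^{-1},r)$, and so (b) holds in general.

For $b\in B_t$ we now have $F(b^*)=\pi(b)^*x_t=x_t\pi(b^*)$, so $x_{t^{-1}}=x_t^*$. Thus $F(c_s^*c_t)=x_{t^{-1}s}\pi(c_s)^*\pi(c_t)$, and (b) turns this into \eqref{eq:square}. By positivity of $F$ and density,
\begin{equation}\label{eq:weakpos}
\sum_{s,t}m_s^*x_{st^{-1}}m_t\ge0\qquad\text{for finitely many }m_s\in M_s.
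\end{equation}

We deduce (c). Fix a finite $S\subseteq G$, and let $z$ be an atom of the finite Boolean algebra generated by the supports of the $|x_{st^{-1}}|$ with $s,t\in S$. Join $s$ and $t$ by an edge if $zx_{st^{-1}}\ne0$. The matrix $[zx_{st^{-1}}]$ is block diagonal with respect to the components of this graph. Fix a component and a vertex $o$ in it. Multiplying polar parts along a path from $s$ to $o$, we obtain $w_s\in C_{so^{-1}}$ with $w_s^*w_s=w_sw_s^*=z$. The elements $g_{s,t}=w_s^*x_{st^{-1}}w_t$ lie in the commutative algebra $Z$. Applying \eqref{eq:weakpos} to scalar multiples of the $w_s\in M_{so^{-1}}$ shows that $[g_{s,t}]\geq0$. Hence the block $[zx_{st^{-1}}]=[w_sg_{s,t}w_t^*]$ is positive, and (c) follows.

Conversely, let $\{x_t\}$ be a central family, and define $F$ on $C_c(\cB)$ by the stated formula. Condition (b) gives \eqref{eq:square} and the identity $F(bcb'^*)=\pi(b)F(c)\pi(b')^*$. Let $H$ be the Hilbert space of $\pi$. By (c) and the polarized form of \eqref{eq:square},
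\[
\langle c\otimes\eta,c'\otimes\eta'\rangle=\langle F(c'^*c)\eta,\eta'\rangle
\]
is a positive form on $C_c(\cB)\otimes H$. As in \cite[Lemma~4.1]{Ursu}, left multiplication by $b\in B_t$ has norm at most $\|b\|$, because $\|b\|^2-b^*b$ has a square root in the unitization of $A$. We obtain a representation $\rho$ of $C^*(\cB)$ on the completion. For an approximate unit $(g_k)$ of $A$, the maps $V_k\eta=g_k\otimes\eta$ are contractions, and $V_k^*\rho(c)V_k=F(g_kcg_k)\to F(c)$ for $c\in C_c(\cB)$. So $F$ extends to a completely positive contraction on $C^*(\cB)$, which is a weak expectation.
\end{proof}

\section{Proof of main results}

\begin{proposition}\label{prop:iskms}
If $F$ is a weak expectation, then $\varphi=\Psi\circ F$ is a KMS weight extending $\psi$. If $F$ factors through $C^*_\lambda(\cB)$, then the induced weight on $C^*_\lambda(\cB)$ is also KMS.
\end{proposition}

\begin{proof}
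The following argument works in either completion. The weight $\varphi$ is lower semicontinuous and extends $\psi$, so it is densely defined. By Lemma~\ref{lem:inner} we have $F\circ\gamma_r=\sigma_r\circ F$, so $\varphi$ is $\gamma$-invariant. It remains to prove \eqref{eq:kms}. We write $d'$ for $\gamma_{i/2}(d)$ or $\sigma_{i/2}(d)$.

First let $c\in C_c(\cB)$ have entire coefficients with $m_t=\pi(c_t)\in\fn_\Psi$. We have $x_{st^{-1}}m_t=m_tx_{t^{-1}s}$, and $x_{t^{-1}s}$ is fixed by $\sigma$. By \eqref{eq:square} and \eqref{eq:J},
\begin{align*}
\varphi(c^*c)&=\sum_{s,t}\langle\Lambda(m_tx_{t^{-1}s}),\Lambda(m_s)\rangle
=\sum_{s,t}\langle J\Lambda(m_s),J\Lambda(m_tx_{t^{-1}s})\rangle\\
&=\sum_{s,t}\Psi\big(m_t'\,x_{t^{-1}s}\,m_s'^*\big)=\varphi(c'c'^*).
\end{align*}
The last equality is \eqref{eq:square} applied to $c'^*$.

For the general case, choose an approximate unit $(g_k)$ of $A$ consisting of positive contractions in $\fn_\psi$. Let $\kappa$ be the standard Gaussian density, viewed as an entire function, and put
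\[
f_k=\int\kappa(r)\gamma_r(g_k)\,dr,\qquad e_k=\gamma_{-i/2}(f_k)=\int\kappa(r+i/2)\gamma_r(g_k)\,dr.
\]
These elements are entire, $0\le f_k\le1$, $e_k\in\fn_\psi$, $e_k'=f_k$ and $f_k'=e_k^*$. The nets $(e_k)$ and $(f_k)$ are bounded and converge strictly to $1$.

For $d\in\dom\gamma_{i/2}$ let $d_k=f_kde_k$, so that $d_k'=e_k^*d'f_k$. Then
\[
\varphi(d_k^*d_k)=\Psi\big(\pi(e_k)^*F(d^*f_k^2d)\pi(e_k)\big),\qquad
\varphi(d_k'd_k'^*)=\Psi\big(\pi(e_k)^*F(d'f_k^2d'^*)\pi(e_k)\big).
\]
For fixed $k$, both quantities are continuous in the graph norm of $\gamma_{i/2}$, because $e_k\in\fn_\psi$. By the first case, they agree when $d$ is a finite sum of entire homogeneous elements. Such sums form a dense $\gamma$-invariant subspace of entire elements, hence a core for $\gamma_{i/2}$. So the two quantities agree for all $d\in\dom\gamma_{i/2}$.

By \eqref{eq:right} and $\|e_k'\|\le1$, they are at most $\varphi(d^*d)$ and $\varphi(d'd'^*)$, respectively. Since $d_k\to d$ and $d_k'\to d'$ in norm, lower semicontinuity shows that they converge to these bounds. Hence $\varphi(d^*d)=\varphi(d'd'^*)$.
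\end{proof}

In the other direction, we compose the GNS representation with a conditional expectation, as in \cite{Ursu,CT}.

\begin{proposition}\label{prop:fromkms}
Let $\varphi$ be a KMS weight on $C^*(\cB)$ extending $\psi$. There is a unique weak expectation $F$ with $\varphi=\Psi\circ F$, and it factors through the GNS representation of $\varphi$.
\end{proposition}

\begin{proof}
Let $(N,\rho,\Phi)$ be associated with $\varphi$, and let $N_t$ be the weak* closure of $\rho(B_t)$. Lemma~\ref{lem:restrict} gives a $\Phi$-preserving expectation $P\colon N\to N_e$ and a weight-preserving isomorphism $\theta\colon N_e\to M$ with $\theta\circ\rho=\pi$ on $A$. Put $F=\theta\circ P\circ\rho$. This is a completely positive contraction, $F|_A=\pi|_A$, and $\varphi=\Psi\circ F$. By normality, $\theta(\rho(b)n\rho(b')^*)=\pi(b)\theta(n)\pi(b')^*$ for $n\in N_e$ and $b,b'\in B_s$. So $F$ is a weak expectation once we show that
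\begin{equation}\label{eq:Pcov}
P(bnb'^*)=bP(n)b'^*\qquad(b,b'\in N_s,\ n\in N).
\end{equation}

Let $H_s$ be the closure of $\Lambda(N_s\cap\fn_\Phi)$ in $L^2(N)$. By polar decomposition, $H_s$ is the closed span of $N_sH_e$. Gaussian smoothing shows that entire elements of $N_s\cap\fn_\Phi$ give a dense subspace of $H_s$, so $JH_s=H_{s^{-1}}$ by \eqref{eq:J}. It follows that $JN_eJ$ preserves $H_e$, and that $H_{s^{-1}}$ is the closed span of $JN_sJH_e$.

We have $\langle n\eta,\zeta\rangle=\langle P(n)\eta,\zeta\rangle$ for $\eta,\zeta\in H_e$. For $c,c'\in N_s$, it follows that
\[
\langle nJcJ\eta,Jc'J\zeta\rangle=\langle nJc'^*cJ\eta,\zeta\rangle
=\langle P(n)Jc'^*cJ\eta,\zeta\rangle=\langle P(n)JcJ\eta,Jc'J\zeta\rangle.
\]
So $n$ and $P(n)$ also have the same compression to $H_{s^{-1}}$. As $b'^*\eta$ and $b^*\zeta$ lie in $H_{s^{-1}}$,
\[
\langle P(bnb'^*)\eta,\zeta\rangle=\langle nb'^*\eta,b^*\zeta\rangle=\langle bP(n)b'^*\eta,\zeta\rangle.
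\]
Since $N_e$ acts faithfully on $H_e$, this proves \eqref{eq:Pcov}.

Finally, any weak expectation $F$ with $\varphi=\Psi\circ F$ satisfies
\[
\varphi(a'^*ca)=\langle F(c)\Lambda(\pi(a)),\Lambda(\pi(a'))\rangle\qquad(a,a'\in\fn_\psi).
\]
These vectors are dense in $L^2(M)$, so $F$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Combine Propositions~\ref{prop:families}, \ref{prop:iskms} and~\ref{prop:fromkms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
Let $F$ be the weak expectation of $\varphi$.

(1)$\Rightarrow$(2). The GNS representation of $\varphi$ factors through $C^*_\lambda(\cB)$. By Proposition~\ref{prop:fromkms}, so does $F$. For contractions $b_t\in B_t$, Lemma~\ref{lem:norms}(1) gives
\[
\Big\|\sum_t\mu(t)x_t^*\pi(b_t)\Big\|=\Big\|F\Big(\sum_t\mu(t)b_t\Big)\Big\|\le\Big\|\sum_t\mu(t)\lambda_t\Big\|.
\]
Let $\pi(b_t)$ converge weak* to $x_t$ for each $t$ in the support of $\mu$. The norm is weak* lower semicontinuous, so (2) follows.

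(2)$\Rightarrow$(3). Fix $\xi\in X$. The function $f(t)=|x_t|^2(\xi)$ vanishes off $K_\xi$, since $x_t\in C_t$. Given $h\in K_\xi$, choose $y\in C_h$ with $|y|(\xi)\ne0$. Since $y$ commutes with $Z$, equation \eqref{eq:modulus} gives $(|x_t|^2-|x_{hth^{-1}}|^2)|y|^2=0$. So $f$ is constant on the conjugacy classes of $K_\xi$. If $\mu$ is a finitely supported probability measure on the $K_\xi$-conjugacy class of $t\in K_\xi$, then (2) gives
\[
f(t)=\sum_g\mu(g)f(g)\le\Big\|\sum_g\mu(g)\lambda_g\Big\|.
\]
Theorem~\ref{thm:haagerup}, applied to $K_\xi$, shows that $f(t)=0$ unless $t\in R_a(K_\xi)$.

(3)$\Rightarrow$(4). If $x_{t_1}\cdots x_{t_n}\ne0$, then its modulus $|x_{t_1}|\cdots|x_{t_n}|$ is nonzero at some $\xi$. All the $t_j$ then lie in the amenable group $R_a(K_\xi)$.

(4)$\Rightarrow$(1). Let $c\in C_c(\cB)$ have support $T$. Let $z$ be an atom of the Boolean algebra generated by the supports of the $|x_t|$ with $t\in T$. Let $L$ be the subgroup generated by those $t\in T$ with $zx_t\ne0$. The support of each such $|x_t|$ dominates $z$, so the product of these $x_t$ is nonzero, and $L$ is amenable. By Lemma~\ref{lem:norms}(2),
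\[
\|zF(c)\|=\Big\|zF\Big(\sum_{t\in L}c_t\Big)\Big\|\le\|c\|_\lambda.
\]
The atoms are central in $M$ and sum to $1$, so $\|F(c)\|\le\|c\|_\lambda$. Now apply Proposition~\ref{prop:iskms}.

For the last assertion, note that a KMS weight on $C^*_\lambda(\cB)$ extending $\psi$ is determined by its pullback, and that this pullback is a KMS weight extending $\psi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radical}]
The canonical extension corresponds to the trivial family. So the first two claims follow from Theorem~\ref{thm:reduced} and the continuity of $|x_t|$ on $X$.

Let $\nu$ be a faithful invariant state on $Z$, and let $\{x_t\}$ be locally amenable. Taking $m=U_s$ in \eqref{eq:modulus} shows that $t\mapsto\nu(|x_t|^2)$ is constant on the conjugacy classes of $G$. Apply $\nu$ to the sum in Theorem~\ref{thm:reduced}(2), and use Theorem~\ref{thm:haagerup} for $G$. This gives $x_t=0$ for $t\notin R_a(G)$. The converse is clear.
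\end{proof}

The formal sum $\sum_tx_t$ commutes with every $M_s$, but it need not define an operator. The following lemma extracts a bounded central element from it.

\begin{lemma}\label{lem:center}
Let $\{x_t\}$ be a central family, $H\le G$ a subgroup, and $z\in Z$ a projection with $zM_gz=0$ for all $g\notin H$. If $zx_t\neq0$ for some $t\in\FCH(H)\setminus\{e\}$, then $Z(\cM)\not\subseteq M$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the least ordinal such that $zx_t\ne0$ for some $t\in H_\alpha\setminus\{e\}$, and fix such a $t$. Then $\alpha=\beta+1$ is a successor, $t\notin H_\beta$, and $zx_g=0$ for all $g\in H_\beta\setminus\{e\}$. Let $D\subseteq H$ be the preimage of the conjugacy class of $tH_\beta$ in $H/H_\beta$. It is invariant under conjugation by $H$, does not contain $e$, and is a union of finitely many cosets of $H_\beta$, say $n$.

Let $S$ be a finite subset of one of these cosets. Then $zx_{ss'^{-1}}=0$ for distinct $s,s'\in S$. The positive matrix $[zx_{ss'^{-1}}]$ indexed by $\{e\}\cup S$ therefore has the form
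\[
\begin{bmatrix}z&v^*\\v&zI\end{bmatrix},\qquad v=(zx_s)_{s\in S}.
\]
Hence $v^*v\le z$. Summing over the cosets gives $\sum_{g\in D}z|x_g|^2\le n$.

Put $q_g=z1_{(\delta,\infty)}(|x_g|)$, with $\delta>0$ so small that $q_t\neq0$. Then $\sum_{g\in D}q_g\le n/\delta^2$, and this sum converges strongly. For finite $S\subseteq D$, let $y_S=\sum_{g\in S}q_gx_g$. The $q_g$ commute with all the $x_h$. The triangle inequality, applied on each atom of the Boolean algebra generated by $\{q_g\}_{g\in S}$, gives
\[
y_S^*y_S\le\Big(\sum_{g\in S}q_g\Big)^2.
\]
So the $y_S$ are bounded and converge strongly to some $y\in z\cM z$.

If $h\in H$ and $m\in zM_hz$, then $mq_gx_g=q_{hgh^{-1}}x_{hgh^{-1}}m$ by (b) and \eqref{eq:modulus}. Hence $my=ym$. Such $m$ span a weak* dense subspace of $z\cM z$, so $y\in Z(z\cM z)=Z(\cM)z$. Finally, $E(y)=0$ and $E(x_t^*y)=q_t|x_t|^2\ne0$. Thus $y\notin M$, and so $Z(\cM)\not\subseteq M$.
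\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $y\in Z(\cM)$ and $m\in M_s$. By \eqref{eq:Ecov}, $mE(y)n^*=E(y)mn^*$ for all $n\in M_s$. Taking $n=mE(y)-E(y)m$ shows that $E(y)$ commutes with $m$. So $E$ maps $Z(\cM)$ into itself. If $Z(\cM)\not\subseteq M$, there is therefore a nonzero self-adjoint contraction $y\in Z(\cM)$ with $E(y)=0$. By \eqref{eq:Ecov}, the map $F(c)=E((1+y)\pi(c))$ is a weak expectation. It factors through $C^*_\lambda(\cB)$, and it differs from $E\circ\pi$ because $E(y^2)\ne0$. So the extension of $\psi$ is not unique.

Conversely, suppose that the extension is not unique. There is then a locally amenable central family with $x_{t_0}\neq0$ for some $t_0\ne e$. In cases (i) and (iii) we have $t_0\in\FCH(G)$, using Corollary~\ref{cor:radical} for (iii). Lemma~\ref{lem:center} applies with $H=G$ and $z=1$.

In case (ii), every increasing sequence of amenable subgroups stabilizes, since its union is amenable and hence finitely generated. Consider the finite sets $T\ni t_0$ with $\prod_{t\in T}|x_t|\neq0$. Each generates an amenable group, so we may choose $T$ with $L=\langle T\rangle$ maximal. Let $z$ be the support of $\prod_{t\in T}|x_t|$. By maximality, $zx_g\neq0$ implies $g\in L$.

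Suppose that $0\neq m\in zM_gz$. For $t\in T$, the support of $|x_t|$ dominates $z$, so
\[
|x_{gtg^{-1}}|\,m=m\,|x_t|\neq0.
\]
Hence $zx_{gtg^{-1}}\ne0$, and $gtg^{-1}\in L$. Thus $gLg^{-1}\subseteq L$, and the same argument for $m^*$ gives $g\in N_G(L)$. As $t_0\in L\subseteq\FCH(N_G(L))$, Lemma~\ref{lem:center} applies with $H=N_G(L)$.

It remains to verify the examples in (ii). An amenable subgroup of a hyperbolic group is either finite, or infinite virtually cyclic with virtually cyclic normalizer. In both cases the condition holds. If $G$ acts properly and cocompactly by isometries on a proper CAT(0) space, then an amenable subgroup $L$ is finitely generated and virtually abelian \cite[Corollary~B]{AB}. Choose a characteristic free abelian subgroup $L_0$ of finite index in $L$. By the flat torus theorem \cite[Theorem~II.7.1]{BH}, a finite index subgroup of $N_G(L)$ centralizes $L_0$. Since $L/L_0$ is finite, $L$ lies in the second term of the upper FC-series of $N_G(L)$.
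\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fch}]
By Theorem~\ref{thm:unique}(iii), we must show that $(t,p,u)$ exists if and only if $Z(\cM)\not\subseteq M$. Given $(t,p,u)$, the element $u^*U_t$ commutes with $M$, and with $U_s$ for $s$ in the centralizer of $t$. The sum of its finitely many conjugates under the $U_s$, $s\in G$, is central and does not lie in $M$.

Conversely, let $y\in Z(\cM)\setminus M$ have Fourier series $\sum_ty_tU_t$. Then $y_tU_t\in C_t$ and $s\cdot y_t=y_{sts^{-1}}$. The function $t\mapsto\|y_t\|_2$ is square-summable and conjugation invariant, so $y_t\ne0$ for some $t\ne e$ with finite conjugacy class. Write the polar part of $y_tU_t$ as $u^*U_t$, and let $p\in Z$ be its support. By Lemma~\ref{lem:inner} we have $u^*u=p$ and $uu^*=t\cdot p$. These are equivalent central projections, so they are equal. Since $u^*U_t$ commutes with $M$, the element $t$ acts on $Mp$ by $\Ad u$. Uniqueness of the polar decomposition shows that the centralizer of $t$ fixes $u$.
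\end{proof}

\section{Examples}

\subsection{Transitive actions}\label{sec:transitive}

The simplest infinite measure spaces already show why local radicals are needed.

\begin{example}
Let $H\le G$, let $A=c_0(G/H)$, and let $\psi$ be given by counting measure. At the point $\xi=gH$ we have $K_\xi=gHg^{-1}$. It is well known that
\[
A\rtimes_\lambda G\cong C^*_\lambda(H)\otimes\mathcal K(\ell^2(G/H)),\qquad\cM\cong L(H)\mathbin{\overline\otimes}B(\ell^2(G/H)).
\]
The tracial extensions of $\psi$ are the weights $\tau\otimes\operatorname{Tr}$, with $\tau$ a tracial state on $C^*_\lambda(H)$.

If $G$ is free of rank two and $H\cong\Z$, there are infinitely many extensions, although $R_a(G)$ is trivial. The same happens for KMS states: take a strictly positive probability vector $h$ on $G/H$, the flow $\Ad h^{ir}$, and the states $\tau\otimes\operatorname{Tr}(h\,\cdot)$.

Now let $G=SL_3(\Z)$, and let $H=\Z^2\rtimes\Z$ be the subgroup defined by a hyperbolic matrix in $SL_2(\Z)$. Then $H$ is amenable and ICC, so $\cM$ is a factor and the extension is not unique. Since $R_a(G)$ is trivial, the invariant state cannot be omitted from Theorem~\ref{thm:unique}(iii).
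\end{example}

\subsection{An action of the Heisenberg group}

In \cite[Theorem~1.8]{Ursu}, it is shown that joint almost proper outerness is sufficient for uniqueness. Corollary~\ref{cor:fch} shows that it is not necessary, even for nilpotent groups.

\begin{example}
Let $\zeta\in\mathbb T$ have infinite order, and let $A=C(\mathbb T^2)\rtimes\Z$ be the crossed product by the skew product $(z,w)\mapsto(\zeta z,zw)$. It is generated by unitaries $V_a,V_b,V_c$ with
\[
V_bV_c=V_cV_b,\qquad V_aV_bV_a^*=V_cV_b,\qquad V_aV_cV_a^*=\zeta V_c.
\]
Let $\psi$ be the trace given by Lebesgue measure. The skew product is free and ergodic, so $M$ is a factor. The Heisenberg group $G=\langle a,b,c\mid aba^{-1}=cb,\ c\text{ central}\rangle$ acts on $A$, with $a,b,c$ acting by $\Ad V_a,\Ad V_b,\Ad V_c$.

The elements with finite conjugacy class are the powers of $c$. The unitaries of $M$ that implement $c^n$ are the scalar multiples of $V_c^n$, and $a$ does not fix these when $n\ne0$. By Corollary~\ref{cor:fch}, $\psi$ has a unique tracial extension.

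However, $V_b$ is fixed by the centralizer $\langle b,c\rangle$ of $b$, and $b$ is not conjugate to $b^{-1}$. We may therefore put $u_{sb^{\pm1}s^{-1}}=s\cdot V_b^{\pm1}$ for $s\in G$, $u_e=1$, and $u_t=0$ otherwise. With $p_t=u_t^*u_t$, these are nontrivial data as in \cite[Definition~3.1]{Ursu}. So the action is not jointly almost properly outer.
\end{example}

\subsection{A simple twisted group algebra with several traces}

We construct a minimal action by affine maps that is not uniquely ergodic. Its crossed product is a twisted group algebra.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We define finite affine spaces $\Omega_n$ over the field $\F_2$, and groups $\Gamma_n$ of affine bijections of $\Omega_n$. Let $\Omega_1=\F_2$, and let $\Gamma_1$ be trivial. Given $(\Omega_n,\Gamma_n)$, put $k=k_n=2^{n+2}$ and
\[
\Omega_{n+1}=\Omega_n^k\times\{y\in\F_2^k:y_1+\dots+y_k=1\}.
\]
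Let $\Gamma_{n+1}$ be generated by the following affine bijections:
\begin{itemize}
\item the elements of $\Gamma_n$, acting diagonally on $\Omega_n^k$ and trivially on $y$;
\item the simultaneous permutations of the $k$ coordinates in both factors;
\item the shears $((v_j)_j,y)\mapsto((v_j+y_jw_j)_j,y)$, for translation vectors $w_1,\dots,w_k$ of $\Omega_n$.
\end{itemize}
The map $\Omega_{n+1}\to\Omega_n$ given by $(v,y)\mapsto v_1$ is a $\Gamma_n$-equivariant affine surjection. So the locally finite group $\Gamma=\bigcup_n\Gamma_n$ acts on the compact space $\Omega=\varprojlim\Omega_n$. It preserves the measure $\nu$ that projects to the uniform measure on each $\Omega_n$.

\emph{The action is minimal.} Every $(v,y)\in\Omega_{n+1}$ has $y_j=1$ for some $j$. A shear moves $v_j$ to any prescribed point, and a permutation moves it to the first position. Thus every orbit in $\Omega$ surjects onto every $\Omega_n$.

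\emph{The action is topologically free.} If $g\in\Gamma_n$ fixes a proportion $\theta<1$ of $\Omega_n$, then it fixes the proportion $\theta^{k_n}$ of $\Omega_{n+1}$. Iterating, its fixed set in $\Omega$ is $\nu$-null, and so has empty interior. By \cite{ArS}, the algebra $C(\Omega)\rtimes_\lambda\Gamma$ is simple.

\emph{The action is not uniquely ergodic.} Write $\varepsilon_1,\dots,\varepsilon_k$ for the standard basis of $\F_2^k$. Put $a_1=0$ and $a_{n+1}=((a_n,\dots,a_n),\varepsilon_1)$. Let $O_n=\Gamma_na_n$, and let $\nu_n$ be the uniform probability measure on $O_n$. The set
\[
\{(v,\varepsilon_j):1\le j\le k,\ v_i\in O_n\text{ for all }i\ne j\}
\]
contains $a_{n+1}$ and is invariant under the generators of $\Gamma_{n+1}$, so it contains $O_{n+1}$. By permutation invariance, the event $y=\varepsilon_1$ has $\nu_{n+1}$-measure $1/k_n$. The image of $\nu_{n+1}$ in $\Omega_n$ thus gives mass at least $1-1/k_n$ to $O_n$. Being $\Gamma_n$-invariant, it dominates $(1-1/k_n)\nu_n$. Hence the image of every $\nu_n$ in $\Omega_1$ gives the point $0$ mass at least
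\[
\prod_{j\geq1}(1-2^{-j-2})\ge\tfrac34.
\]
Lift each $\nu_n$ to a probability measure on $\Omega$, and take a weak* cluster point. It is $\Gamma$-invariant, and it differs from $\nu$, which gives this point mass $1/2$. So $C(\Omega)\rtimes_\lambda\Gamma$ has at least two tracial states.

\emph{The crossed product is a twisted group algebra.} Let $W$ be the group of functions $(-1)^f$ on $\Omega$, where $f$ is an affine map from some $\Omega_n$ to $\F_2$. It is $\Gamma$-invariant and spans a dense subspace of $C(\Omega)$. The constants $\pm1$ are central in $W\rtimes\Gamma$, and the quotient
\[
G=(W\rtimes\Gamma)/\{\pm1\}
\]
is countable and locally finite. A section of the quotient map defines a cocycle $\omega$ with values in $\{\pm1\}$, and an $\omega$-representation of $G$ that generates $C(\Omega)\rtimes_\lambda\Gamma$. The faithful trace $\nu\circ E$ vanishes on the unitaries of this representation indexed by $G\setminus\{e\}$. Hence $C(\Omega)\rtimes_\lambda\Gamma\cong C^*_\lambda(G,\omega)$.
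\end{proof}

Regard this algebra as coming from a Fell line bundle over $G$, with $A=\C$. Simplicity implies that $\cM$ is a factor \cite[Section~2.3]{BO2}, yet there is a nontrivial locally amenable central family. So for general groups, the criterion of Corollary~\ref{cor:radical} cannot be replaced by factoriality of $\cM$, even together with simplicity of $C^*_\lambda(\cB)$.

\end{document}
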